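# Directed k-Leaf: a faster deterministic subexponential algorithm and a subquadratic kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed $k$-Leaf asks whether an $n$-vertex digraph has an out-branching with at least $k$ leaves. Daligault, Gutin, Kim and Yeo solved it in time $3.72^k n^{O(1)}$. The best current bound, which builds on the 2026 subexponential algorithms for satisfiability, is randomized time $2^{O(k\log\log k/(\log k)^{1/8})}n^{O(1)}$. Using the tensor contraction theorem from that line of work, we obtain deterministic time $2^{O(k\log\log k/\sqrt{\log k})}n^{O(1)}$. Independently of those algorithms, we also give a kernel with $O(k^{3/2})$ vertices for the rooted problem on all digraphs. The previous bound was $O(k^2)$.

## 1. Introduction

An *out-branching* of a digraph is a spanning tree whose arcs point away from a root. Its *leaves* are its vertices of out-degree 0. In Rooted Directed $k$-Leaf the root is prescribed. Directed Max Leaf asks for the maximum number of leaves. Logarithms are binary.

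### Previous results

**Algorithms.** Kneis, Langer and Rossmanith [9] solved Directed $k$-Leaf in time $4^kn^{O(1)}$. Daligault, Gutin, Kim and Yeo [4] improved this to $3.72^kn^{O(1)}$ and deduced an $O(1.9973^n)$ algorithm for Directed Max Leaf. For undirected graphs, Zehavi [13] obtained $3.188^kn^{O(1)}$.

In October 2026, two manuscripts [3, 11] gave subexponential algorithms for satisfiability. Building on them, Kundu, Panolan, Saurabh, Xue and Zehavi [10, Theorems 1.3 and 1.4, Table 1] obtained the best bounds known to us. The table compares the exponents $E$ in running times $2^{O(E)}n^{O(1)}$.

| Problem | [10], randomized | This paper, deterministic |
|---|---|---|
| Directed $k$-Leaf | $k\log\log k/(\log k)^{1/8}$ | $k\log\log k/(\log k)^{1/2}$ |
| Undirected $k$-Leaf | $k(\log\log k)^3/(\log k)^{1/2}$ | $k\log\log k/(\log k)^{1/2}$ |
| Directed Max Leaf | $n(\log\log n)^2/(\log n)^{1/3}$ | $n\log\log n/(\log n)^{1/2}$ |

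**Kernels.** For the rooted problem, Fernau et al. [7] gave a cubic kernel, and Daligault and Thomassé [5] gave one with $O(k^2)$ vertices. Linear kernels are known for acyclic digraphs [4] and for some sparse classes [2]. There is also a $(1+\varepsilon)$-approximate kernel with $O(k/\varepsilon)$ vertices [10]. We know of no earlier exact kernel with $o(k^2)$ vertices for general digraphs.

### Results used as black boxes

A *Boolean tensor network* over a commutative ring is a multigraph whose edges, called *wires*, each carry one bit. Every node has a table that maps assignments of its wires to ring elements. The *value* of the network is the sum, over all assignments of all wires, of the product of the table entries.

The following is Theorem D.1 of [11], as recorded in [6, Lemma 3.4 and its proof], specialized to explicit tables.

**Theorem A (tensor contraction).** *Fix a constant $\gamma$. Consider a bipartite Boolean tensor network with at most $\gamma N$ wires, at most $\gamma N$ nodes and maximum degree at most $\lceil N^{9/10}\rceil$. Suppose its tables are given explicitly, with entries in $(\mathbb Z/2^a\mathbb Z)[z]/(z^b)$, where $1\le a,b\le\gamma N$. If its description has length $\Lambda$, then its value can be computed deterministically in time $(N+\Lambda)^{O(1)}2^{O(N/\sqrt{\log N})}$.*

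The bounds of [10] in the table rest on the following premise, drawn from [3, 11].

**Assumption B** ([10, Assumption 4.5]). *For each fixed $d$, the satisfying assignments of a $d$-CNF formula with $N$ variables can be counted in time $2^{O_d(N(\log\log N)^2/\sqrt{\log N})}$ times a polynomial in its length.*

### New results

**Theorem 1.** *Given Theorem A, Directed $k$-Leaf, with or without a prescribed root, can be solved deterministically in time*
$$2^{O(k\log\log k/\sqrt{\log k})}\,n^{O(1)}.$$

The other two rows of the table follow. For undirected graphs with $n\ge3$, replace each edge by two opposite arcs. For Directed Max Leaf, try every $k\le n$.

We also improve on [10] under exactly its own premise.

**Theorem 2.** *Under Assumption B, for every fixed $\varepsilon\in(0,1/2)$, Directed $k$-Leaf has a randomized algorithm with running time $2^{O(k/(\log k)^{1/2-\varepsilon})}n^{O(1)}$. It has no false positives and accepts yes-instances with probability at least $2/3$.*

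**Theorem 3.** *There is a polynomial-time algorithm that either decides an instance $(D,r,k)$ of Rooted Directed $k$-Leaf or returns an equivalent instance $(D',r,k)$ with $O(k^{3/2})$ vertices and $O(k^2)$ arcs.*

The manuscripts [3, 11] are recent preprints, and we do not reprove their results. The running times in Theorems 1 and 2 depend on them, as do those of [10]. Our reductions and Theorem 3 do not.

### Method and credit

We reduce the problem to $2^{O(k/\log k)}$ instances of polylogarithmic degree, each divided into $O(k)$ small blocks. An out-branching uses only $O(k)$ arcs between blocks, so $O(k\log\log k)$ bits describe these arcs. We then count out-branchings exactly by a signed sum, whose sign we split into local factors.

Several ingredients come from earlier work.

- The decomposition into special vertices and bidirected paths is from [5].
- Guessing how much of each path to keep, and then passing to sparse subdigraphs, follows the plan of [10]. Our sparsifier is a fingerprint argument in the style of the container method. Koana, Kumabe and Nederlof used containers for Hamiltonicity (see [6, §1.3]).
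- Encoding only the active wires of a network appears in [6].
- The signed sum comes from the classical proof of the matrix-tree theorem. Such sums are used for connectivity problems in [1, 8].

## 2. Threads

Digraphs have no loops or parallel arcs, but 2-cycles are allowed. By trying all roots, it suffices to treat a fixed root $r$. We assume that the input has at least two vertices and that all are reachable from $r$.

For $L\subseteq V(D)\setminus\{r\}$, a vertex $v$ is *$L$-reachable* if some path from $r$ to $v$ has no vertex in $L$, except possibly $v$. The set $L$ is *feasible* if every vertex is $L$-reachable. Equivalently, $L$ is contained in the leaf set of an out-branching rooted at $r$. Let $\ell(D)$ be the maximum size of a feasible set.

A *threading* consists of a set $S\ni r$ and a partition of $V(D)\setminus S$ into *threads*. A thread is a sequence $v_1,\dots,v_q$ for which there are $v_0,v_{q+1}\in S$ with
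$$N^-(v_i)=\{v_{i-1},v_{i+1}\}\qquad(1\le i\le q).$$
The *blocks* are the threads and the singletons of $S$. The definition gives three facts.

- Every arc leaving a thread ends in $S$.
- Every interval of a thread induces a strongly connected subdigraph.
- A feasible set meets a thread in at most two vertices, and if in two, they are consecutive. Otherwise a vertex between them could not be reached.

A *cutvertex* is a vertex $x\ne r$ that lies on every path from $r$ to some vertex other than $x$. We use the following bounds.

**Theorem C** ([5, Theorems 1 and 2]). *Suppose that all vertices are reachable from $r$, no arc enters $r$, and there is no cutvertex. Suppose also that $r$ has at least two out-neighbours, each of in-degree 1. Then at most $6\ell(D)$ vertices have in-degree at least 3, and at most $24\ell(D)$ vertices have an entering arc that lies in no 2-cycle.*

**Lemma 4.** *In polynomial time we can either decide whether $\ell(D)\ge k$, or replace $D$ by a digraph with the same value of $\ell$, together with a threading, such that:*

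1. *no arc enters $r$;*
2. *there are at most $61k$ blocks;*
3. *each vertex of $S$ has at most two in-neighbours in each thread.*

*Proof.* As in [5], apply the following operations exhaustively.

- Delete an arc entering $r$, or an arc $uv$ with $u\ne r$ and $v\in N^+(r)$.
- Delete a cutvertex $x$ and add all arcs $uv$ with $u\in N^-(x)$, $v\in N^+(x)$ and $u\ne v$.

Neither operation changes the feasible sets. This is clear for the first. For the second, $x$ belongs to no feasible set. If $x\notin L$, the operation preserves the $L$-reachability of every other vertex. If all those vertices are $L$-reachable, then so is the cutvertex $x$.

If two vertices remain, then $\ell(D)=1$. Otherwise Theorem C applies, since a unique out-neighbour of $r$ would be a cutvertex. Let $S$ consist of $r$ and the vertices counted in Theorem C. Then $|S|\le30\ell(D)+1$.

A vertex outside $S$ is not an out-neighbour of $r$. As there is no cutvertex, it has exactly two in-neighbours, and both are also its out-neighbours. So the components of $D-S$ are bidirected paths or cycles. A cycle component would have no entering arc, so all components are threads.

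Fix any out-branching and take a deepest vertex of each thread. This vertex is a leaf or the parent of a vertex of $S\setminus\{r\}$. Hence there are at most $\ell(D)+|S|-1$ threads, and at most $61\ell(D)+1$ blocks. If there are more than $61k$ blocks, answer yes.

Finally, suppose that $s\in S$ has in-neighbours $v_i,v_j,v_l$ in one thread, with $i<j<l$. A path from $r$ that uses the arc $v_js$ visits $v_i$ or $v_l$ earlier and can be shortcut. So deleting $v_js$ preserves the feasible sets and the threading. Repeating this gives property 3. ∎

From now on $D$ is as in Lemma 4. It has $h$ threads and $K=|S|+h\le61k$ blocks.

For a feasible set $L$ and a thread $P$, define the *depth* $\delta_P(L)$ as follows. It is 0 if $L\cap P=\emptyset$. Otherwise it is the smaller of the numbers of vertices of $P$ before and after $L\cap P$.

Fix a maximum feasible set $L^*$ that minimizes $\sum_P\delta_P(L^*)$, and write $\delta_P=\delta_P(L^*)$. Fix an out-branching $T$ with leaf set $L^*$. These objects are used only in the analysis.

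A *pair* is a set $W$ of two consecutive vertices of a thread $P$. Put $L_W=(L^*\setminus P)\cup W$, and let $U_W$ be the set of vertices that are not $L_W$-reachable.

**Lemma 5.** *Every thread $P$ has a subset $R$, consisting of its first $\delta_P$ or its last $\delta_P$ vertices, such that for all pairs $W,W'\subseteq R$:*

- *(a) $U_W\cap P=\emptyset$;*
- *(b) $U_W$ contains a vertex $s_W\in S$ whose parent in $T$ lies in $W$;*
- *(c) if $W\cap W'=\emptyset$, then $U_W\cap U_{W'}=\emptyset$.*

*Moreover, $\sum_P\delta_P\le2K$.*

*Proof.* Assume $\delta_P\ge1$ and let $G=L^*\cap P$. In $T$, the vertices of $P$ before $G$ are descendants of $v_0$, and those after $G$ are descendants of $v_{q+1}$. In particular, neither $v_0$ nor $v_{q+1}$ is in $L^*$.

By symmetry, assume that $v_0$ is not a proper ancestor of $v_{q+1}$. Take $R=\{v_1,\dots,v_{\delta_P}\}$. All vertices of $R$ are proper descendants of $v_0$, so the paths in $T$ from $r$ to $v_0$ and to $v_{q+1}$ avoid $R$.

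Let $W\subseteq R$ be a pair. Both $v_0$ and $v_{q+1}$ are $L_W$-reachable and lie outside $L_W$. Since $L_W\cap P=W$, every vertex of $P$ is $L_W$-reachable through one of them. This proves (a).

The set $L_W$ is not feasible. Indeed, if $|G|=1$, it is larger than $L^*$. If $|G|=2$, it has the same size and smaller total depth. Thus $U_W\ne\emptyset$.

Let $x\in U_W$. The path in $T$ from $r$ to $x$ must meet $P$. Let $y$ be its last vertex in $P$; by (a), $y\ne x$. If $y\notin W$, we could reach $y$ by (a) and continue along $T$ to $x$, a contradiction. So $y\in W$. Since $y$ depends only on $x$ and $P$, this proves (c).

The successor of $y$ on this path lies in $S$. It also lies in $U_W$, since otherwise $x$ would be $L_W$-reachable. This proves (b).

Finally, choose $\lfloor\delta_P/2\rfloor$ disjoint pairs in $R$ for each thread $P$. The corresponding vertices $s_W$ have distinct parents, so they are distinct. Hence $\sum_P\delta_P\le2|S|+h\le2K$. ∎

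Given integers $d_P\ge0$, we *trim* $D$ as follows. In every thread $P$ with more than $2d_P+4$ vertices, keep the first $d_P+2$ and the last $d_P+2$ vertices, and contract the rest to one vertex. The result $D'$ inherits a threading and has at most $|S|+\sum_P(2d_P+5)$ vertices.

**Lemma 6.** *We have $\ell(D')\le\ell(D)$, with equality if $d_P\ge\delta_P$ for every thread $P$.*

*Proof.* Take an out-branching of $D'$, and let $x$ be a vertex obtained by contracting an interval $X$. The tree arc entering $x$ corresponds to an arc entering some $u\in X$. Replace $x$ by an out-branching of the strongly connected digraph $D[X]$ rooted at $u$, and attach each child of $x$ to an in-neighbour in $X$. The number of leaves does not decrease. Doing this for every contracted interval gives $\ell(D')\le\ell(D)$.

If $d_P\ge\delta_P$ for all $P$, then no contracted interval meets $L^*$. So $L^*$ remains feasible in $D'$. ∎

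## 3. The kernel: proof of Theorem 3

We compute upper bounds $d_P\ge\delta_P$ whose sum is $O(K^{3/2})$.

Call the pairs $\{v_1,v_2\},\{v_3,v_4\},\dots$ of each thread its *windows*. If the thread has odd length, its last vertex is in no window. Assign each window $W$ that has an out-neighbour in $S$ to one such out-neighbour $\varphi(W)$. Let $w(s)$ be the number of windows assigned to $s$.

While some window $W$ has an out-neighbour $s\in S$ with $w(\varphi(W))>w(s)+1$, reassign $W$ to $s$. Each step decreases $\sum_s w(s)^2$, so there are at most $n^2$ steps.

The *price* of $W$ is now $\operatorname{pr}(W)=w(\varphi(W))$, or $\infty$ if $W$ has no out-neighbour in $S$. By construction,
$$\operatorname{pr}(W)\le w(s)+1\quad\text{for every out-neighbour }s\in S\text{ of }W.\tag{1}$$

Let $d_P$ be the largest size of an initial or final segment of $P$ such that the windows contained in that segment have total price at most $6K$. Trim $D$ with these numbers and output the result.

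**Correctness.** By Lemma 6, it suffices to show that $d_P\ge\delta_P$. Take $R$ from Lemma 5, and let $W_1,\dots,W_e$ be the windows contained in $R$. Write $U_j=U_{W_j}$ and $s_j=s_{W_j}$. The $s_j$ are distinct, so $e\le|S|$. Since $s_j$ is not $L_{W_j}$-reachable,
$$N^-(s_j)\subseteq L_{W_j}\cup U_j.\tag{2}$$

We count the windows assigned to $s_1,\dots,s_e$. By (2) and Lemma 5(a), every in-neighbour of $s_j$ in $P$ lies in $W_j$. So $P$ contributes at most $e$ windows.

Now consider another thread $P'$. At most two of its windows meet $L^*$. Every other window lies in one of the at most two maximal intervals of $P'\setminus L^*$.

Suppose that such an interval $J$ contains an in-neighbour of $s_j$. As $J$ is disjoint from $L_{W_j}$, this in-neighbour lies in $U_j$ by (2). As $J$ is also strongly connected, $J\subseteq U_j$. By Lemma 5(c), this happens for at most one index $j$. By Lemma 4, that $s_j$ has at most two in-neighbours in $J$.

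Thus $P'$ contributes at most $2+2\cdot2=6$ windows. By (1),
$$\sum_{j=1}^e\operatorname{pr}(W_j)\le e+\sum_{j=1}^e w(s_j)\le2e+6h\le6K.$$
Hence $d_P\ge|R|=\delta_P$.

**Size.** Let $e_P$ be the number of windows contained in the segment that defines $d_P$. Then $d_P\le2e_P+2$. At most $6\sqrt K$ of these $e_P$ windows have price greater than $\sqrt K$.

In the whole digraph, at most $|S|\sqrt K$ windows have price at most $\sqrt K$, because each is assigned to a vertex $s$ with $w(s)\le\sqrt K$. Therefore
$$\sum_Pe_P\le(6h+|S|)\sqrt K\le6K^{3/2}.$$

The output has at most $|S|+\sum_P(4e_P+9)\le24K^{3/2}+9K$ vertices. Thread vertices have in-degree at most 2, and vertices of $S$ have in-degree at most $2K$. So there are $O(K^2)$ arcs. ∎

## 4. Reduction to sparse instances

For bounded $k$, Theorem 3 and exhaustive search solve the problem in polynomial time. So assume that $k$ exceeds a suitable constant, and put
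$$\Delta=\lceil(\log k)^2\rceil.$$
Note that $k^{O(k/\Delta)}=2^{O(k/\log k)}$.

**Proposition 7.** *There is a constant $c$ with the following property. In deterministic time $2^{O(k/\log k)}n^{O(1)}$ we can either decide $(D,r,k)$ or list $2^{O(k/\log k)}$ instances $(H,r,k')$ such that:*

- *the input is a yes-instance if and only if some listed instance is;*
- *each $H$ comes with a threading with at most $M=ck$ blocks, each with at most $\Delta$ vertices;*
- *all in-degrees and out-degrees in $H$ are at most $\Delta^3$, and no arc enters $r$.*

*Proof.* Apply Lemma 4. Then branch in three steps, each with $k^{O(k/\Delta)}$ choices.

**Step 1: short threads.** Enumerate all ways to choose at most $2K/\Delta$ threads and give them values $d_P>\Delta$ with sum at most $2K$. Give all other threads the value $d_P=\Delta$, and trim.

By Lemma 5, one choice has $d_P=\max(\delta_P,\Delta)$ for all $P$. By Lemma 6, that choice preserves $\ell$, and no choice increases it. Each resulting digraph $D'$ has $O(k\Delta)$ vertices.

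Move the first vertex, the last vertex and every $\Delta$-th vertex of each thread into $S$. This gives a threading with $O(k)$ blocks of size at most $\Delta$. Every vertex now has at most two out-neighbours outside $S$.

**Step 2: small out-degrees.** Write $\Gamma(u)=N^+_{D'}(u)\cap S$. Enumerate all sequences $x_1,\dots,x_t$ of distinct vertices with $0\le t\le|S|/\Delta$. Put $X_0=\emptyset$ and $X_j=\Gamma(x_1)\cup\dots\cup\Gamma(x_j)$.

For each sequence, build a digraph $D''$. Start with the vertices of $D'$ and the arcs of $D'$ whose heads lie outside $S$, and add the following.

- For each vertex $u$ not in the sequence, take the least $j\in\{0,\dots,t\}$ with $|\Gamma(u)\setminus X_j|<\Delta$, and add the arcs from $u$ to $\Gamma(u)\setminus X_j$. If there is no such $j$, add nothing.
- For each $x_j$, write $X_j\setminus X_{j-1}=\{s_1,\dots,s_m\}$. Add a directed path $x_jy_1\cdots y_my_{m+1}$ with new vertices $y_i$, and the arcs $y_is_i$ for $i\le m$. Call $y_{m+1}$ a *tip*.

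The new target is $k'=k+t$. We check that this step preserves the answer.

Suppose that $D''$ has a feasible set of size $k+t$. The only new vertices it can contain are the $t$ tips, so it contains at least $k$ old vertices. These form a feasible set of $D'$, because each passage $x_jy_1\cdots y_is_i$ can be replaced by the arc $x_js_i$.

Conversely, let $L$ be feasible in $D'$ with $|L|\ge k$. Order $V(D')\setminus L$, starting with $r$, so that each later vertex has an earlier in-neighbour. Let the parent of each vertex $v\ne r$ be its first in-neighbour in this order. This defines an out-branching $T'$ in which all vertices of $L$ are leaves.

Scan the order to build a sequence, initially empty. When $u$ is scanned and the current sequence has length $j$, append $u$ if $|\Gamma(u)\setminus X_j|\ge\Delta$. The final length is at most $|S|/\Delta$, so this sequence is among those enumerated.

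At the moment $u$ is scanned, every vertex of $X_j$ has an in-neighbour earlier than $u$. So the children of $u$ in $S$ lie in $\Gamma(u)\setminus X_j$. There are two cases.

- If $u$ is appended, this set equals $X_{j+1}\setminus X_j$.
- Otherwise the construction selects for $u$ an index $j'\le j$. It keeps the arcs from $u$ to $\Gamma(u)\setminus X_{j'}$, which contains $\Gamma(u)\setminus X_j$.

Hence every arc of $T'$ is either kept or replaced by a path through new vertices other than tips. No $x_j$ lies in $L$. So $L$ together with the tips is feasible in $D''$.

Put the $O(k)$ new vertices into $S$. Then $D''$ has a threading with $O(k)$ blocks. Its out-degrees are at most $\Delta+1$, so it has $O(k\Delta^2)$ arcs.

**Step 3: small in-degrees.** Only $O(k/\Delta)$ vertices of $D''$ have in-degree greater than $\Delta^3$, and all of them lie in $S$. For each such vertex, keep exactly one entering arc, in all possible ways. Each resulting digraph $H$ is a spanning subdigraph of $D''$, and every out-branching of $D''$ survives in some $H$. ∎

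## 5. The deterministic algorithm: proof of Theorem 1

Fix an instance $(H,r,k')$ from Proposition 7. We compute the polynomial
$$\Phi(z)=\sum_{F\text{ an out-branching of }H}z^{\lambda(F)},$$
where $\lambda(F)$ is the number of vertices with no leaving arc in $F$. The answer is yes exactly when some coefficient of degree at least $k'$ is nonzero.

### 5.1 The ring

An out-branching has at most two leaves per block, so $\Phi$ has no term of degree above $2M$.

Suppose that each vertex of a thread $v_1,\dots,v_q$ chooses a parent, and that no 2-cycle arises inside the thread. Then the vertices of some initial segment choose their predecessors, and the rest choose their successors. This leaves at most $q+1\le\Delta^3$ choices. A vertex of $S$ also has at most $\Delta^3$ choices of parent.

The coefficients of $\Phi$ therefore lie in $[0,\Delta^{3M}]$. So $\Phi$ is determined by its image in
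$$\mathcal R=(\mathbb Z/2^a\mathbb Z)[z]/(z^{2M+1}),\qquad a=\lceil3M\log\Delta\rceil+1.$$

### 5.2 A signed sum

A *configuration* is a pair $(F,C)$ of arc sets with $C\subseteq F$ that satisfies two degree conditions:

- exactly one arc of $F$ enters each vertex other than $r$;
- each vertex has equal in-degree and out-degree in $C$.

The directed cycles of $F$ are vertex-disjoint, and $F$ is an out-branching exactly when it has none. The possible sets $C$ are exactly the unions of cycles of $F$.

Let $\operatorname{cyc}$ denote the number of cycles. For fixed $F$, the sum of $(-1)^{\operatorname{cyc}(C)}$ over all $C$ is 1 if $F$ is acyclic, and 0 otherwise. Therefore
$$\Phi(z)=\sum_{(F,C)}(-1)^{\operatorname{cyc}(C)}z^{\lambda(F)}.\tag{3}$$

### 5.3 Making the sign local

Let $g=\lceil k^{1/4}\rceil$. Partition $V(H)$ into groups $V_1,\dots,V_g$, each a union of at most $\lceil M/g\rceil$ blocks. The number of arcs incident with any one group is at most
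$$2\Delta^4\lceil M/g\rceil=O(k^{4/5}).\tag{4}$$

Let $A_{ij}$ be the set of arcs from $V_i$ to $V_j$, where $i=j$ is allowed. The *profile* of a configuration consists of the numbers
$$f_{ij}=|F\cap A_{ij}|,\qquad c_{ij}=|C\cap A_{ij}|\qquad(1\le i,j\le g).$$
At most two arcs of $F$ enter any block from outside. So every profile satisfies
$$0\le c_{ij}\le f_{ij}\le|A_{ij}|,\qquad\sum_{i\ne j}f_{ij}\le2M.\tag{5}$$
We enumerate all integer arrays that satisfy (5). There are $k^{O(g^2)}=2^{O(\sqrt k\log k)}$ of them.

**Lemma 8.** *For every configuration,*
$$(-1)^{\operatorname{cyc}(C)}=\epsilon_0\prod_{i=1}^g\epsilon_i,$$
*where the sign $\epsilon_0$ depends only on the profile, and the sign $\epsilon_i$ depends only on the arcs of $C$ incident with $V_i$. All these signs are computable in polynomial time.*

*Proof.* Number the vertices so that $V_1,\dots,V_g$ are consecutive intervals, in this order. Number the arcs arbitrarily. Consider four linear orders on $C$:

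- $\alpha_1$ orders by tail;
- $\alpha_2$ orders lexicographically by (group of tail, group of head, arc number);
- $\alpha_3$ orders lexicographically by (group of head, group of tail, arc number);
- $\alpha_4$ orders by head.

Write $\operatorname{sgn}(\alpha,\beta)$ for the sign of the permutation that takes one order to the other.

The arcs of $C$ define a permutation of the vertices they cover. Its sign is $(-1)^{|C|-\operatorname{cyc}(C)}$, and its inversions are the pairs of arcs on which $\alpha_1$ and $\alpha_4$ disagree. Hence
$$(-1)^{\operatorname{cyc}(C)}=(-1)^{|C|}\operatorname{sgn}(\alpha_1,\alpha_2)\operatorname{sgn}(\alpha_2,\alpha_3)\operatorname{sgn}(\alpha_3,\alpha_4).$$

Both $\alpha_1$ and $\alpha_2$ sort first by the group of the tail. So $\operatorname{sgn}(\alpha_1,\alpha_2)$ is the product, over $i$, of their relative signs on the arcs of $C$ with tail in $V_i$. Likewise, $\operatorname{sgn}(\alpha_3,\alpha_4)$ is the product, over $i$, of their relative signs on the arcs of $C$ with head in $V_i$. Let $\epsilon_i$ be the product of the two factors with index $i$.

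The orders $\alpha_2$ and $\alpha_3$ disagree on two arcs exactly when one lies in $A_{ij}$ and the other in $A_{i'j'}$ with $i<i'$ and $j>j'$. So we may take $\epsilon_0=(-1)^{\kappa}$, where
$$\kappa=\sum_{i,j}c_{ij}+\sum_{i<i',\ j>j'}c_{ij}c_{i'j'}.\qquad∎$$

### 5.4 The network for one profile

Fix an array that satisfies (5), and create one node for each group.

For $i\ne j$, the number of possible pairs $(F\cap A_{ij},C\cap A_{ij})$ is
$$\mu_{ij}=\binom{|A_{ij}|}{f_{ij}}\binom{f_{ij}}{c_{ij}}.$$
Number these possibilities. Join nodes $i$ and $j$ by a bundle of $\lceil\log\mu_{ij}\rceil$ wires that carries this number in binary. There is one bundle for each ordered pair $(i,j)$.

The table of node $i$ is defined as follows. If an incident bundle carries an unused number, the entry is 0. Otherwise the bundles specify $F$ and $C$ on all arcs with exactly one end in $V_i$.

Consider all extensions to $A_{ii}$ that have $C\subseteq F$, have the prescribed sizes $f_{ii}$ and $c_{ii}$, and satisfy the degree conditions at every vertex of $V_i$. The entry is the sum of $\epsilon_iz^{\lambda_i}$ over these extensions, where $\lambda_i$ counts the vertices of $V_i$ with no leaving arc in $F$. The degree conditions ensure that no vertex of $V_i$ is the tail, or the head, of two arcs of $C$. So $\epsilon_i$ is well defined.

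Expand the value of this network as a sum of products. The terms correspond bijectively to the configurations with the given profile. By Lemma 8, $\epsilon_0$ times the value is the contribution of these configurations to (3). Summing over all arrays gives the image of $\Phi$ in $\mathcal R$.

### 5.5 Running time

The digraph $H$ has at most $M\Delta^4$ arcs. Put $f=\sum_{i\ne j}f_{ij}$, so that $f\le2M$. Then
$$\prod_{i\ne j}\mu_{ij}\le\binom{M\Delta^4}{f}2^f\le(\mathrm e\Delta^4)^{2M}.$$
The number of wires is therefore at most
$$g^2+2M\log(\mathrm e\Delta^4)=O(k\log\log k).$$

Since $\mu_{ij}\le3^{|A_{ij}|}$, the bundle for $(i,j)$ has at most $2|A_{ij}|$ wires. By (4), every node has degree $O(k^{4/5})$. Also by (4), all tables can be written down by exhaustive enumeration in time $2^{O(k^{4/5})}$.

Subdivide each wire by a node whose table tests its two bits for equality. This makes the network bipartite, doubles the number of wires and preserves the value.

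Take $N=\lceil k\log\log k\rceil$. The numbers of wires and nodes, and both parameters of $\mathcal R$, are $O(N)$. For large $k$, all degrees are at most $N^{9/10}$. So Theorem A evaluates the network in time $2^{O(k^{4/5})}2^{O(N/\sqrt{\log N})}$.

Multiplying by the numbers of roots, sparse instances and profiles gives the total time
$$n^{O(1)}\,2^{O(k/\log k)}\,2^{O(\sqrt k\log k)}\,2^{O(k^{4/5})}\,2^{O(k\log\log k/\sqrt{\log k})}.$$
The last exponential factor dominates the others. This proves Theorem 1. ∎

The out-branching itself can be found with polynomial overhead, by deleting arcs of the input as long as the answer remains yes.

## 6. Using only a counting algorithm: proof of Theorem 2

As in [10], we count modulo 2 and isolate a solution with small random weights. Fix an instance $(H,r,k')$ from Proposition 7.

Consider the triples $(F,C,L)$ such that:

- $(F,C)$ is a configuration;
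- $F$ has no 2-cycle inside a thread;
- $L$ is a set of $k'$ vertices with no leaving arc in $F$.

Call $(F,L)$ a *solution* if $F$ is an out-branching. For fixed $(F,L)$ there are $2^{\operatorname{cyc}(F)}$ choices of $C$. This number is odd exactly for solutions.

**States.** A *state* of a block $B$ is a triple $(F_B,L_B,C_B)$ of the following kind.

- $F_B$ consists of one arc entering each vertex of $B\setminus\{r\}$, and contains no 2-cycle.
- $L_B\subseteq B$ contains no tail of an arc of $F_B$.
- $C_B$ is a set of arcs incident with $B$, with equal in-degree and out-degree at each vertex of $B$. Its arcs with head in $B$ belong to $F_B$.

By §5.1, there are at most $\Delta^3$ choices of $F_B$. At most two vertices of $B$ have no leaving arc in $F_B$, so there are at most four choices of $L_B$.

The set $F_B$ is acyclic, and at most two of its arcs enter $B$ from outside. So at most two arcs of $C_B$ leave $B$, and they determine $C_B$ by tracing parents backwards. A block therefore has at most $Q=4\Delta^3(\Delta^4+1)^2$ states, which can be listed in polynomial time.

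Call states of two different blocks *compatible* if the following holds for every arc $uv$ between them, say with $u\in B$ and $v\in B'$:

- $uv\in C_B$ if and only if $uv\in C_{B'}$;
- if $uv\in F_{B'}$, then $u\notin L_B$.

The triples $(F,C,L)$ correspond bijectively to the pairwise compatible choices of one state per block with $\sum_B|L_B|=k'$.

**Isolation.** Give each possible item $(B,F_B,L_B)$ an independent uniform weight in $\{1,\dots,J\}$, where $J=Q\Delta$. There are at most $MQ$ items, and a solution consists of one item per block.

If a solution exists, then the minimum-weight solution is unique with probability at least
$$(1-1/J)^{MQ}\ge4^{-M/\Delta}.$$
We recall the argument of Ta-Shma [12]. Given a weighting with all weights at least 2, choose a minimum-weight solution and lower the weights of its items by 1. That solution becomes the unique minimum. The original weighting can be recovered from the new one, so this map is injective.

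For each $\omega\le MJ$, we count the triples of total weight $\omega$, and we accept if some count is odd. The weight does not depend on $C$, so an odd count implies that a solution exists. A unique minimum-weight solution gives an odd count. Hence $O(4^{M/\Delta})$ repetitions give success probability at least $2/3$.

**The formula.** Fix an integer $p$, depending only on $\varepsilon$, with $Q^{1/p}=O((\log k)^{\varepsilon/2})$. Number the states of each block by $p$ digits in base $b=\lceil Q^{1/p}\rceil$. Represent each digit in unary by $b-1$ Boolean variables, forced to be non-increasing by clauses of width 2.

The statement that a block has a given state number is then a conjunction of at most $2p$ literals. So clauses of width at most $4p$ exclude unused numbers and incompatible pairs of states.

For each block, add $O(\log J)$ variables that hold its weight and $|L_B|$ in binary. Clauses of width at most $2p+1$ force their values. Two balanced trees of binary adders check that the totals are $\omega$ and $k'$. They have $O(M\log J)$ gates. Give each gate one variable, forced by clauses of width at most 3.

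The satisfying assignments correspond bijectively to the triples of weight $\omega$. The formula has width at most $4p$, size polynomial in $k$, and
$$O(pMb+M\log J)=O\bigl(k(\log k)^{\varepsilon/2}\bigr)$$
variables. Under Assumption B, its satisfying assignments can be counted in time
$$2^{O(k(\log k)^{\varepsilon/2}(\log\log k)^2/\sqrt{\log k})}\le2^{O(k/(\log k)^{1/2-\varepsilon})}.$$
The sparse instances, repetitions and choices of $\omega$ contribute a further factor $2^{O(k/\log k)}$, which is absorbed. ∎

## 7. How much room remains

The exponent in Theorem 1 cannot be lowered by more than a factor of order $\log\log k$ without progress on 3-SAT itself. This follows from a standard reduction.

Take a 3-CNF formula with $m$ clauses and $\nu\le3m$ variables. Create a root with arcs to $2\nu$ literal vertices. For each variable, add a sink with arcs from its two literals. For each clause, add a sink with arcs from its literals. This digraph has an out-branching with at least $k=2\nu+m\le7m$ leaves if and only if the formula is satisfiable.

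An algorithm with running time $2^{o(k/\sqrt{\log k})}n^{O(1)}$ would therefore improve the bound $2^{O(m/\sqrt{\log m})}$ for 3-SAT recorded in [10, Assumption 4.3]. We leave open whether the factor $\log\log k$ can be removed. We also leave open the question of [4, 5] whether the rooted problem has a kernel with $O(k)$ vertices.
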